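\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,microtype}
\usepackage[letterpaper,margin=1.12in]{geometry}
\usepack[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[The Titchmarsh problem for automorphic $L$-functions]
{On the Titchmarsh divisor problem for automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Titchmarsh divisor problem, shifted primes, automorphic $L$-functions, sieve methods.}
\subjclass[2020]{11N37; 11F30; 11F66; 11N36}

\begin{abstract}
Let $\pi$ be an isobaric automorphic representation of $\mathrm{GL}_m$ over $\mathbb Q$ whose cuspidal constituents have central characters of finite order. For every fixed nonzero integer $h$, we estimate
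\[
\sum_{x<n\le2x}\Lambda(n)\lambda_\pi(n+h),
\]
with an explicit polynomial main term and without the Ramanujan conjecture. If $\pi$ is cuspidal and $m\ge2$, the sum is $O(x(\log x)^{-1/2+\varepsilon})$.
\end{abstract}
\maketitle

\section{Introduction}

Apart from congruence obstructions, the primality of $n$ should carry no information about the factorization of $n+h$. The Titchmarsh divisor problem tests this principle on the coefficients of $\zeta(s)^k$. Here we test it on the coefficients of automorphic $L$-functions of arbitrary degree.

Let $\pi=\pi_1\boxplus\cdots\boxplus\pi_r$, where $\pi_i$ is a cuspidal automorphic representation of $\mathrm{GL}_{m_i}(\mathbb A_{\mathbb Q})$ with central character of finite order. We put $m=m_1+\cdots+m_r$ and write
\[
L(s,\pi)=\prod_p\prod_{j=1}^m\big(1-\alpha_j(p)p^{-s}\big)^{-1}=\sum_{n\ge1}\lambda_\pi(n)n^{-s}.
\]
Constituents with $m_i=1$ are identified with primitive Dirichlet characters. For fixed $h\ne0$, the local densities of the primes suggest that
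\begin{equation}\label{eq:sum}
\sum_{x<n\le2x}\Lambda(n)\lambda_\pi(n+h)
\end{equation}
is close to $x$ times a polynomial in $\log x$. This polynomial should vanish when no constituent is a character.

When $L(s,\pi)=\zeta(s)^2$, this is the problem of Titchmarsh \cite{Ti}. Linnik \cite{Li} solved it unconditionally. Fouvry \cite{Fo} and Bombieri--Friedlander--Iwaniec \cite{BFI} later saved an arbitrary power of $\log x$. For holomorphic cusp forms, Pitt \cite{Pi} bounded \eqref{eq:sum} with a power saving. Assing--Blomer--Li \cite{ABL} obtained results of both kinds with uniformity in the shift. All of these works concern degree two.

Higher degrees became accessible through the Type II estimate of \cite{OA}, which L\"u--Wang--Wu \cite{LWW} adapted to the M\"obius function at shifted primes. Hu--L\"u--Wang--Wu \cite{HLWW} combined it with the work of Walsh \cite{Wa} and found the leading term of \eqref{eq:sum} for $L(s,\pi)=\zeta(s)^k$. Hughes \cite{Hu} then compared primes with sifted integers against every multiplicative function bounded by a divisor function, and saved a power of $\log x$. This is the closest earlier work. His comparison applies to $\lambda_\pi$ if $\pi$ satisfies the Ramanujan conjecture, which is open even for Maass forms on $\mathrm{SL}_2(\mathbb Z)$.

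Without that conjecture, the Rankin--Selberg theory gives a second moment, and in general no higher moment is known. Sieve methods have been applied in this setting, for instance by Soundararajan--Thorner \cite{ST} and by Jiang--L\"u \cite{JL}. As far as we know, even the bound $o(x)$ for \eqref{eq:sum} has not been proved for a general cuspidal $\pi$.

We treat every $\pi$ as above. For a multiplicative function $f$, we put
\[
E_f(x)=\exp\Big(\sum_{\exp(\sqrt{\log x})<p\le x}\frac{|f(p)|}p\Big).
\]
We define $\rho\ge1$ by $\rho^2=\#\{(i,j):\pi_i\simeq\pi_j\}$. Let $\Psi$ be the set of primitive characters $\psi$ such that $\overline\psi$ is a constituent of $\pi$ and the conductor $q_\psi$ is squarefree and coprime to $h$. For any Dirichlet character $\chi$, we write
\[
\mathcal L(s,\chi)=\sum_{n\ge1}\frac{\lambda_\pi(n)\chi(n)}{n^s},\qquad
H_p(s,\chi)=\prod_{j=1}^m\big(1-\chi(p)\alpha_j(p)p^{-s}\big).
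\]

\begin{theorem}\label{thm:main}
Let $\pi$, $h\ne0$ and $\varepsilon>0$ be fixed. As $x\to\infty$,
\begin{equation}\label{eq:main}
\sum_{x<n\le2x}\Lambda(n)\lambda_\pi(n+h)
=xQ_{\pi,h}(\log x)+O\big(x(\log x)^{-1+\varepsilon}E_{\lambda_\pi}(x)\big),
\end{equation}
and $E_{\lambda_\pi}(x)\ll(\log x)^{\rho/2}$. The polynomial $Q_{\pi,h}$ is given by
\begin{equation}\label{eq:Q}
xQ_{\pi,h}(\log x)=\sum_{\psi\in\Psi}\Res_{s=1}
\Big\{\mathcal L(s,\psi)A_\psi(s)\frac{(2^s-1)x^s}s\Big\},
\end{equation}
where
\begin{equation}\label{eq:A}
A_\psi(s)=\overline\psi(h)\frac{\mu(q_\psi)q_\psi}{\varphi(q_\psi)^2}
\prod_{p\mid h}\frac{pH_p(s,\psi)}{p-1}
\prod_{p\nmid hq_\psi}\frac p{p-1}\Big(1-\frac{H_p(s,\psi)}{p-1}\Big).
\end{equation}
In particular, if $\pi$ is cuspidal and $m\ge2$, then
\begin{equation}\label{eq:cusp}
\sum_{x<n\le2x}\Lambda(n)\lambda_\pi(n+h)\ll x(\log x)^{-1/2+\varepsilon}.
\end{equation}
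\end{theorem}

For $L(s,\pi)=\zeta(s)^k$, we recover the theorem of \cite{HLWW} in the sharper form of \cite[Corollary~6]{Hu}.

For another example with a main term, let $\phi$ be a Hecke--Maass cusp form for $\mathrm{SL}_2(\mathbb Z)$. We take $\pi=1\boxplus\operatorname{sym}^2\phi$, which is automorphic by \cite{GJ}. Then $\lambda_\pi(p)=\lambda_\phi(p)^2$, and Lemma~\ref{lem:moments} for $\phi$ gives $E_{\lambda_\pi}(x)\ll(\log x)^{1/2}$. Hence
\[
\sum_{x<n\le2x}\Lambda(n)\lambda_{\phi\times\phi}(n+h)
=L(1,\operatorname{sym}^2\phi)A_1(1)\,x+O\big(x(\log x)^{-1/2+\varepsilon}\big).
\]
The constant is positive, because $0<H_p(1,1)<1$ for every $p$.

Theorem~\ref{thm:main} follows from a comparison in which only the size of the function is prescribed. Let $R$ be the multiplicative function with
\begin{equation}\label{eq:R}
\sum_{k\ge0}R(p^k)T^k=\prod_{i,j=1}^m\big(1-\alpha_i(p)\overline{\alpha_j(p)}\,T\big)^{-1}
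\end{equation}
at every prime. Our model for the primes is
\[
\Lambda_z(n)=\mathbf 1_{P^-(n)>z}\prod_{p\le z}(1-p^{-1})^{-1},
\]
where $P^-(n)$ is the least prime factor of $n$.

\begin{theorem}\label{thm:comparison}
Let $\pi$, $h\ne0$ and $\varepsilon>0$ be fixed. There is $\kappa\in(0,1)$ with the following property. Put $z=\exp((\log x)^{1-\kappa})$, and let $\beta$ be either $\Lambda-\Lambda_z$ or $\mu$. Then
\[
\sum_{x<n\le2x}\beta(n)f(n+h)\ll x(\log x)^{-1+\varepsilon}E_f(x),
\]
uniformly for multiplicative functions $f$ with $|f|^2\le R$.
\end{theorem}

The function $\lambda_\pi$ satisfies this hypothesis. Thus \eqref{eq:cusp} also holds with $\mu$ in place of $\Lambda$.

The cancellation in Theorem~\ref{thm:comparison} comes from \cite[Theorem~12]{Hu}, which we quote as Proposition~\ref{prop:hughes}. That paper is a preprint, and it reports a Lean verification of the quoted statement from classical inputs. Our contribution is the passage to functions controlled only in mean square, together with the main term \eqref{eq:Q}. This falls short of the deeper questions behind the Titchmarsh problem: we prove nothing about two simultaneous shifts of a prime, or about twin primes.

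Two obstacles arise in the absence of a pointwise bound. First, the number of auxiliary primes in the bilinear estimate grows with the desired saving, so we cannot afford to lose a power of $\log x$ at each of them. We therefore use only auxiliary primes at which $|f(p)|\le\log\log x$. Second, the large values of $f$ might lie on shifted primes having few auxiliary divisors. We exclude this by sifting both $n$ and $n+h$ against the weight $R$.

\subsection*{Notation}
We write $L=\log x$ and assume that $x$ is large. The letter $p$ always stands for a prime, and $\omega(n)$ counts the distinct prime divisors of $n$. An integer is $z$-smooth if it has no prime factor above $z$. The product of the conductors of the $\pi_i$ is $q_\pi$. We write $\widehat W(s)=\int_0^\infty W(t)t^{s-1}\,dt$ and put
\[
\theta=\frac12-\frac1{m^2+1},\qquad \sigma_0=1-\frac1{m^2+1},\qquad J=2\lceil(\log L)^2\rceil .
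\]
Thus $2\theta<\sigma_0<1$, and $2^{-J}$ is smaller than every fixed negative power of $L$. Implied constants may depend on $\pi$, $h$ and the fixed parameters, but never on $f$. A quantity is \emph{negligible} if it is $O_A(xL^{-A})$ for every $A>0$.

\section{The majorant and auxiliary weights}

\subsection{The majorant and moment bounds}
By \cite{LRS,MS}, we have $|\alpha_j(p)|\le p^\theta$ for every prime. Cauchy's identity expresses $R(p^k)$ as the sum of $|s_\nu(\alpha_1(p),\dots,\alpha_m(p))|^2$ over the partitions $\nu$ of $k$, where $s_\nu$ is the Schur polynomial. The partition with one part contributes $|\lambda_\pi(p^k)|^2$. Consequently,
\begin{equation}\label{eq:local}
|\lambda_\pi(n)|^2\le R(n),\qquad R(p)=|\lambda_\pi(p)|^2,\qquad
R(p^k)\le(k+1)^{m^2}p^{2k\theta}.
\end{equation}
For a Dirichlet character $\chi$, we put
\[
\mathcal R(s,\chi)=\sum_{n\ge1}\frac{R(n)\chi(n)}{n^s},\qquad
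G_p(s,\chi)=\prod_{i,j=1}^m\big(1-\chi(p)\alpha_i(p)\overline{\alpha_j(p)}p^{-s}\big).
\]
We omit $\chi$ when it is the character modulo $1$. The following lemma contains the analytic facts that we need.

\begin{lemma}\label{lem:analytic}
Let $\chi$ be a character modulo $d$, induced by the primitive character $\chi^*$. The Euler products $\mathcal L(s,\chi)$ and $\mathcal R(s,\chi)$ converge absolutely for $\Re s>1$. They extend holomorphically to $\Re s\ge\sigma_0$, apart from a possible pole at $s=1$. For some $C=C(\pi)$, both are $O((d(2+|s|))^C)$ when $\sigma_0\le\Re s\le2$ and $|s-1|\ge1-\sigma_0$. Moreover:
\begin{enumerate}
\item[(i)] the order of the pole of $\mathcal L(s,\chi)$ is at most the multiplicity of $\overline{\chi^*}$ in $\pi$;
\item[(ii)] the function $\mathcal R(s)$ has a pole of order exactly $\rho^2$;
\item[(iii)] if $\chi$ is nonprincipal and $(d,q_\pi)=1$, then $\mathcal R(s,\chi)$ has no pole.
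\end{enumerate}
\end{lemma}

\begin{proof}
At the primes $p\nmid dq_\pi$, the two Euler products agree with
\begin{equation}\label{eq:automorphic}
\prod_iL(s,\pi_i\otimes\chi^*)\quad\text{and}\quad
\prod_{i,j}L\big(s,(\pi_i\otimes\chi^*)\times\widetilde\pi_j\big).
\end{equation}
We use the standard properties of these functions; see \cite[Chapter~5]{IK}, \cite[Lecture~1]{Mi} and the references there. They converge absolutely for $\Re s>1$. Since the central characters have finite order, their only possible pole in $\Re s>0$ is at $s=1$. A factor of the first product has a pole precisely when $\pi_i\otimes\chi^*$ is trivial. A factor of the second has one precisely when $\pi_i\otimes\chi^*\simeq\pi_j$. These poles are simple. The conductors are $O(d^C)$, so the functional equations and the Phragm\'en--Lindel\"of principle give the polynomial bound.

Removing the factors of \eqref{eq:automorphic} at $p\mid dq_\pi$ multiplies by polynomials in $p^{-s}$. Each has degree at most $m^2$ and no zero in $\Re s\ge1$. Their product is therefore $O(d^C)$ in our strip. We then insert the factors $H_p^{-1}$ or $G_p^{-1}$ at $p\mid q_\pi$. These are bounded and nonzero for $\Re s\ge\sigma_0$, since $2\theta<\sigma_0$. This proves everything except (iii).

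In case (iii), the character $\chi^*$ ramifies at a prime where every $\pi_j$ is unramified. Hence $\pi_i\otimes\chi^*\not\simeq\pi_j$ for all $i,j$.
\end{proof}

We write $\log\mathcal R(s)=\sum_n\gamma(n)n^{-s}$. The coefficients are supported on prime powers and satisfy
\begin{equation}\label{eq:gamma}
0\le\gamma(p^k)=\frac1k\Big|\sum_{j=1}^m\alpha_j(p)^k\Big|^2\le m^2p^{2k\theta},
\qquad\gamma(p)=R(p).
\end{equation}

\begin{lemma}\label{lem:moments}
For $X\ge3$, we have
\begin{equation}\label{eq:moments}
\sum_{n\le X}R(n)\ll X(\log X)^{\rho^2},\qquad
\sum_{n\le X}\frac{\gamma(n)}n=\rho^2\log\log X+O(1).
\end{equation}
For $3\le X\le Y$, we have
\begin{equation}\label{eq:mertens}
\sum_{X<p\le Y}\frac{R(p)}p\le\rho^2\log\frac{\log Y}{\log X}+O(1).
\end{equation}
The implied constants depend only on $\pi$.
\end{lemma}

\begin{proof}
Put $\sigma=1+1/\log X$. The first sum is at most $X^\sigma\mathcal R(\sigma)$, and Lemma~\ref{lem:analytic}(ii) gives the stated bound. The same lemma gives
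\[
\sum_n\frac{\gamma(n)}{n^\sigma}=\rho^2\log\log X+O(1),\qquad
\sum_n\frac{\gamma(n)\log n}{n^\sigma}\ll\log X.
\]
For every $n\ge1$, we have $|n^{-1}\mathbf 1_{n\le X}-n^{-\sigma}|\le e\,n^{-\sigma}\log n/\log X$. The second estimate in \eqref{eq:moments} follows. To obtain \eqref{eq:mertens}, we subtract two such estimates and discard the higher prime powers, whose coefficients are nonnegative.
\end{proof}

From now on, $f$ is multiplicative and $|f|^2\le R$. In particular,
\begin{equation}\label{eq:amgm}
|f(n)|\le\tfrac12\big(1+R(n)\big).
\end{equation}
If $\mathcal E$ is a set of integers in $[1,X]$ and $3\le X\le4x$, then the Cauchy--Schwarz inequality and \eqref{eq:moments} give
\begin{equation}\label{eq:sparse}
\sum_{n\in\mathcal E}|f(n)|\ll(|\mathcal E|X)^{1/2}L^{\rho^2/2}.
\end{equation}

\subsection{Auxiliary weights}\label{sec:weights}
We fix $0<\eta<1/10$ and put
\[
\vartheta=\tfrac12-\eta,\qquad\kappa=\eta/2,\qquad c=e^{1/\eta},\qquad
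y=\exp(\sqrt L),\qquad z=\exp(L^{1-\kappa}).
\]
As in \cite[Section~2]{Hu}, we set $w_i=(8c)^{i-1}L^\kappa$ and
\[
\mathcal P_i=\{p:e^{w_i}<p\le e^{cw_i}\}\qquad(1\le i\le I),
\]
where $I$ is the largest integer with $cw_I\le L^\vartheta$. The sets $\mathcal P_i$ are disjoint, and their elements lie between $\exp(L^\kappa)$ and $y$. We also have
\begin{equation}\label{eq:bands}
I\le\eta\log L+1,\qquad\sum_{p\in\mathcal P_i}\frac1p\ll1.
\end{equation}
We keep only the primes at which $f$ is not too large:
\[
\mathcal G_i=\{p\in\mathcal P_i:|f(p)|\le\log L\},\qquad
\mathcal G=\bigcup_{i\le I}\mathcal G_i.
\]
The next lemma shows that this restriction costs little.

\begin{lemma}\label{lem:gaps}
There is a constant $C_1$, depending only on $\pi$, such that
\[
\sum_{\substack{p\le y\\p\notin\mathcal G}}\frac{|f(p)|}p\le C_1\eta\log L+O_\eta(1).
\]
Moreover, $\sum_{p\in\mathcal P_i}|f(p)|/p\ll_\eta1$ for every $i$.
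\end{lemma}

\begin{proof}
By \eqref{eq:amgm}, \eqref{eq:mertens} and Mertens' theorem,
\begin{equation}\label{eq:interval}
\sum_{X<p\le Y}\frac{|f(p)|}p\ll_\pi1+\log\frac{\log Y}{\log X}\qquad(3\le X\le Y).
\end{equation}
This proves the second assertion.

The primes in $(3,y]$ that belong to no $\mathcal P_i$ lie in $I+1$ intervals. The logarithm in \eqref{eq:interval} is at most $\kappa\log L$ for the first interval. It equals $\log8$ for each gap between consecutive sets. It is at most $\eta\log L+\log(8c)$ for the last interval, because $cw_I>L^\vartheta/(8c)$. By \eqref{eq:bands}, these primes make an acceptable contribution.

Every other prime $p>3$ in the sum satisfies $|f(p)|>\log L$. Such primes contribute at most $(\log L)^{-1}\sum_{p\le y}R(p)/p\ll1$.
\end{proof}

We define
\[
\omega_i(N)=\#\{p\in\mathcal G_i:p\mid N\},\qquad
\varpi(N)=\#\{i\le I:\omega_i(N)\ge1\}.
\]
Let $K$ be a fixed positive integer, to be chosen in Section~\ref{sec:correlation}. The letter $T$ denotes a subset of $\{1,\dots,I\}$ with $K$ elements. There are $O((\log L)^K)$ such sets.

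Let $\mathcal A_T$ consist of the products of one prime from each $\mathcal P_i$ with $i\in T$. Let $\mathcal A_T^*$ consist of those products whose prime factors all lie in $\mathcal G$. Every $a\in\mathcal A_T$ is at most $y^K$, and \eqref{eq:bands} gives $\sum_{a\in\mathcal A_T}1/a\ll1$. We put
\[
\mathcal W_T(b)=\prod_{i\in T}\frac1{1+\omega_i(b)}
\prod_{\substack{j\notin T\\j<\max T}}\mathbf 1_{\omega_j(b)=0},\qquad
F(N)=\sum_T\sum_{\substack{ab=N\\a\in\mathcal A_T^*}}f(a)f(b)\mathcal W_T(b).
\]
These are the weights of \cite[Lemma~14]{Hu}, formed with $\mathcal G_i$ in place of $\mathcal P_i$.

\begin{lemma}\label{lem:identity}
The sum $\sum_{N\le3x}|f(N)\mathbf 1_{\varpi(N)\ge K}-F(N)|$ is negligible.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of $N\le3x$ divisible by the square of a prime in $\mathcal G$. Suppose first that $N\notin\mathcal E$. For each $T$, there are $\prod_{i\in T}\omega_i(N)$ factorizations $N=ab$ with $a\in\mathcal A_T^*$. In each of them $(a,b)=1$, so $f(a)f(b)=f(N)$. Also $1+\omega_i(b)=\omega_i(N)$ for $i\in T$, and $\omega_j(b)=\omega_j(N)$ for $j\notin T$.

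The inner sum in $F(N)$ therefore equals $f(N)$ if $T$ consists of the first $K$ indices with $\omega_i(N)\ge1$. It vanishes for every other $T$. Hence $F(N)=f(N)\mathbf 1_{\varpi(N)\ge K}$.

Since $|\mathcal E|\ll x\exp(-L^\kappa)$, the sum of $|f|$ over $\mathcal E$ is negligible by \eqref{eq:sparse}. Now fix $T$ and $a\in\mathcal A_T^*$. If $ab\in\mathcal E$, then $b$ is divisible by a prime factor of $a$ or by the square of a prime in $\mathcal G$. There are $O((x/a)\exp(-L^\kappa))$ such $b\le3x/a$. By \eqref{eq:sparse}, the sum of $|f(b)|$ over them is
\[
\ll(x/a)L^{\rho^2/2}\exp(-L^\kappa/2).
\]
We use $|f(a)|\le(\log L)^K$ and $0\le\mathcal W_T\le1$, and sum over $a$ and $T$. This shows that the sum of $|F|$ over $\mathcal E$ is also negligible.
\end{proof}

\section{Arithmetic progressions and the weighted sieve}

\subsection{An estimate for twisted sums}
Our moduli will have size $x^{o(1)}$, so a polynomial dependence on them is enough.

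\begin{lemma}\label{lem:twists}
Let $X,\Delta\ge1$. Let $W$ be smooth and supported in $[1/4,4]$, with $W^{(j)}\ll_j\Delta^j$ for all $j\ge0$. Let $\chi$ be a character modulo $d$, and let $\ell$ be squarefree. For some $C=C(\pi)$, we have
\begin{align}
\sum_n\lambda_\pi(n)\chi(n)W(n/X)
&=\Res_{s=1}\big\{\mathcal L(s,\chi)\widehat W(s)X^s\big\}
+O\big(X^{\sigma_0}(d\Delta)^C\big),\label{eq:twist-lambda}\\
\sum_{\ell\mid n}R(n)\chi(n)W(n/X)
&=\Res_{s=1}\Big\{\mathcal R(s,\chi)\widehat W(s)X^s\prod_{p\mid\ell}\big(1-G_p(s,\chi)\big)\Big\}\notag\\
&\quad+O\big(X^{\sigma_0}(d\ell\Delta)^C\big).\label{eq:twist-R}
\end{align}
\end{lemma}

\begin{proof}
By multiplicativity,
\[
\sum_{\ell\mid n}R(n)\chi(n)n^{-s}=\mathcal R(s,\chi)\prod_{p\mid\ell}\big(1-G_p(s,\chi)\big).
\]
For $\Re s\ge\sigma_0$ we have $|G_p(s,\chi)|\le2^{m^2}$, so the last product is $O(\ell^C)$. Integration by parts gives $\widehat W(s)\ll_j\Delta^j(1+|s|)^{-j}$ in the strip $\sigma_0\le\Re s\le2$. We apply Mellin inversion on $\Re s=2$ and move the contour to $\Re s=\sigma_0$. Lemma~\ref{lem:analytic} gives both formulae.
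\end{proof}

\subsection{Sifting two linear forms}
The following estimate recovers the density of both sifting conditions, even though $f$ is unbounded.

\begin{proposition}\label{prop:sieve}
Let $x^{1/2}\le X\le x$, and let $u$ be a positive integer. Let $\mathcal Q$ be a set of primes $p\le z$, none of which divides $2uhq_\pi$. Let $\mathcal V$ be the set of integers $v\in[X/2,3X]$ such that $P^-(v)>z$ and $uv\not\equiv h\pmod p$ for all $p\in\mathcal Q$. Then
\[
\sum_{v\in\mathcal V}|f(v)|\ll XL^{-1+\kappa\rho^2}\prod_{p\in\mathcal Q}\Big(1-\frac1p\Big),
\]
uniformly in $X$, $u$ and $\mathcal Q$.
\end{proposition}

\begin{proof}
It suffices to prove the bound with $R$ in place of $|f|$. Indeed, the case of the trivial representation of $\mathrm{GL}_1$ then bounds $|\mathcal V|$, and \eqref{eq:amgm} gives the proposition.

For $p\le z$, we put
\[
e_p(v)=\mathbf 1_{p\mid v}+\mathbf 1_{p\in\mathcal Q}\mathbf 1_{uv\equiv h\ (\mathrm{mod}\ p)}.
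\]
This takes only the values $0$ and $1$, because no prime in $\mathcal Q$ divides $h$. We fix a smooth $W\ge0$, supported in $[1/4,4]$, with $W\ge1$ on $[1/2,3]$. Since $J$ is even and $R\ge0$, the Bonferroni inequality gives
\begin{equation}\label{eq:bonferroni}
\sum_{v\in\mathcal V}R(v)\le\sum_{\omega(d)\le J}\mu(d)\sum_vR(v)W(v/X)\prod_{p\mid d}e_p(v).
\end{equation}
Here $d$ runs over squarefree $z$-smooth integers, so $d\le z^J=x^{o(1)}$.

We expand the last product as a sum over factorizations $d=d_1d_2$ with all prime factors of $d_2$ in $\mathcal Q$. The corresponding conditions are $d_1\mid v$ and $uv\equiv h\pmod{d_2}$. We detect the second condition by characters modulo $d_2$ and apply \eqref{eq:twist-R}.

By Lemma~\ref{lem:analytic}(iii), only the principal character $\chi_0$ contributes a residue. For this character, $\mathcal R(s,\chi_0)=\mathcal R(s)\prod_{p\mid d_2}G_p(s)$. The right side of \eqref{eq:bonferroni} is therefore
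\begin{equation}\label{eq:residue}
\Res_{s=1}\Big\{\mathcal R(s)\widehat W(s)X^s\sum_{\omega(d)\le J}\mu(d)\prod_{p\mid d}g_p(s)\Big\}
+O\big(X^{\sigma_0}x^{o(1)}\big),
\end{equation}
where
\[
g_p(s)=1-G_p(s)+\mathbf 1_{p\in\mathcal Q}\frac{G_p(s)}{p-1},\qquad
1-g_p(s)=G_p(s)\Big(1-\frac{\mathbf 1_{p\in\mathcal Q}}{p-1}\Big).
\]

We estimate the residue on the circle $|s-1|=1/L$. There we have $G_p(s)=\exp(-\Gamma_p(s))$, with
\[
\Gamma_p(s)=\sum_{k\ge1}\gamma(p^k)p^{-ks}.
\]
By \eqref{eq:gamma}, each $\Gamma_p(s)$ is $O(1)$. The terms with $p\le z$ and $p^k>x$ have total absolute value $O(zx^{2\theta-\sigma_0})=o(1)$.

For $n\le x$, we have $|n^{-s}|\le e/n$. We also have $\Re n^{-s}\ge0$, since $|\Im s|\log n\le1$. For $n\le z$, we have the stronger estimate $n^{-s}=n^{-1}(1+O(L^{-\kappa}))$. The positivity of $\gamma$ and \eqref{eq:moments} now give
\[
\sum_{p\le z}|\Gamma_p(s)|\ll\log L,\qquad
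\sum_{p\le z}\Re\Gamma_p(s)\ge\rho^2\log\log z-O(1).
\]
The first bound implies $\sum_{p\le z}|g_p(s)|\ll\log L$. Thus removing the restriction $\omega(d)\le J$ changes the sum over $d$ by at most
\[
2^{-J}\prod_{p\le z}\big(1+2|g_p(s)|\big)\ll2^{-J}L^{O(1)}.
\]
By the second bound, the complete sum satisfies
\[
\Big|\prod_{p\le z}\big(1-g_p(s)\big)\Big|
\ll(\log z)^{-\rho^2}\prod_{p\in\mathcal Q}\Big(1-\frac1p\Big).
\]

The circle has length $O(1/L)$, and $\mathcal R(s)\widehat W(s)X^s\ll XL^{\rho^2}$ on it. Since $\log z=L^{1-\kappa}$, the complete sum contributes the asserted amount to \eqref{eq:residue}. The other two errors are smaller, because $\prod_{p\in\mathcal Q}(1-1/p)\gg1/L$.
\end{proof}

\section{The correlation estimate}\label{sec:correlation}

In this section and the next, $\beta$ denotes either $\Lambda-\Lambda_z$ or $\mu$. In both cases $\beta(n)\ll L$ for $n\le2x$.

\subsection{The bilinear estimate}
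The following statement is \cite[Theorem~12]{Hu}, with $\nu=h$, $w=z$ and $g=\mu$. The hypotheses there are $c\ge2$, $0<\vartheta<1/2$ and $0<\kappa<\min(\vartheta,(1-2\vartheta)/3)$. They hold for the parameters of Subsection~\ref{sec:weights}.

\begin{proposition}[Hughes]\label{prop:hughes}
For every $A>0$, there is a positive integer $K=K(A,\eta)$ with the following property. Let $T\subseteq\{1,\dots,I\}$ have $K$ elements. Let $|\xi(p)|\le1$ for $p\in\bigcup_i\mathcal P_i$, and put $\xi(a)=\prod_{p\mid a}\xi(p)$ for $a\in\mathcal A_T$. Then
\[
\sum_{b\ge1}\Big|\sum_{\substack{a\in\mathcal A_T\\x<ab-h\le2x}}\xi(a)\beta(ab-h)\Big|\ll xL^{-A},
\]
uniformly in $T$ and $\xi$.
\end{proposition}

We now fix $K$ by taking $A=\rho^2+5$.

\subsection{Integers with many auxiliary divisors}

\begin{proposition}\label{prop:many}
We have
\[
\sum_{\substack{x<n\le2x\\\varpi(n+h)\ge K}}\beta(n)f(n+h)\ll xL^{-1}.
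\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:identity}, it is enough to estimate $\sum_{x<n\le2x}\beta(n)F(n+h)$. We put $\xi(p)=f(p)/\log L$ for $p\in\mathcal G$, and $\xi(p)=0$ otherwise. Then $|\xi(p)|\le1$. Let $S_T(b)$ be the inner sum in Proposition~\ref{prop:hughes}. The definition of $F$ gives
\begin{equation}\label{eq:bilinear}
\sum_{x<n\le2x}\beta(n)F(n+h)=(\log L)^K\sum_T\sum_bf(b)\mathcal W_T(b)S_T(b).
\end{equation}

Put $U=L^{\rho^2+3}$. Since $|f|^2\le R$, we have $|f(b)|\le U+R(b)/U$. We use Proposition~\ref{prop:hughes} for the first term and the trivial bound on $S_T(b)$ for the second. Together with \eqref{eq:moments}, this gives
\[
\sum_b|f(b)S_T(b)|
\ll UxL^{-\rho^2-5}+\frac LU\sum_{a\in\mathcal A_T}\sum_{b\le3x/a}R(b)
\ll xL^{-2}.
\]
Hence \eqref{eq:bilinear} is $O(xL^{-2}(\log L)^{2K})$, which is acceptable.
\end{proof}

\section{The sum over integers with few auxiliary divisors}

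We estimate the remaining terms in absolute value.

\subsection{The smooth part}

\begin{lemma}\label{lem:smooth}
We have
\[
\sum_{\substack{u\ z\text{-smooth}\\\varpi(u)<K}}\frac{|f(u)|}u
\ll L^{C_1\eta}(\log L)^KE_f(x).
\]
\end{lemma}

\begin{proof}
Put $M_p=\sum_{k\ge0}|f(p^k)|p^{-k}$. By \eqref{eq:local},
\[
M_p\le\exp\Big(\frac{|f(p)|}p+O(p^{2\theta-2})\Big).
\]
The error terms are summable over the primes, because $\theta<1/2$. Lemma~\ref{lem:gaps} therefore gives
\[
\prod_{p\in\mathcal G_i}M_p\ll1,\qquad
\prod_{\substack{p\le z\\p\notin\mathcal G}}M_p\ll L^{C_1\eta}E_f(x).
\]
If $\varpi(u)<K$, then $u$ has prime factors in fewer than $K$ of the sets $\mathcal G_i$. There are $O((\log L)^K)$ choices for these sets. For each choice, the sum is at most the product of $M_p$ over the permitted primes. The two bounds above complete the proof.
\end{proof}

\subsection{Application of the sieve estimate}

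\begin{proposition}\label{prop:few}
There is a constant $C_2$, depending only on $\pi$, such that
\[
\sum_{\substack{x<n\le2x\\\varpi(n+h)<K}}|\beta(n)f(n+h)|\ll xL^{-1+C_2\eta}E_f(x).
\]
\end{proposition}

\begin{proof}
We write $n+h=uv$, where $u$ is $z$-smooth and $P^-(v)>z$. Then $f(n+h)=f(u)f(v)$ and $\varpi(n+h)=\varpi(u)$.

By Rankin's trick with exponent $1/\log z$, the number of integers up to $3x$ with $u>x^{1/2}$ is at most
\[
3x\cdot x^{-1/(2\log z)}\prod_{p\le z}\big(1-p^{-1+1/\log z}\big)^{-1}
\ll xL^{O(1)}\exp(-L^\kappa/2).
\]
Their contribution is negligible by \eqref{eq:sparse}. We may therefore assume that $u\le x^{1/2}$. With $X=x/u$, we then have $v\in[X/2,3X]$.

For $\beta=\mu$, we apply Proposition~\ref{prop:sieve} with $\mathcal Q=\varnothing$. Each $u$ contributes
\[
\ll\frac{|f(u)|}u\,xL^{-1+\kappa\rho^2}.
\]

Now let $\beta=\Lambda-\Lambda_z$. There are $O(zL)$ powers of primes $p\le z$ in $(x,2x]$, and their contribution is negligible by \eqref{eq:sparse}. Every other $n$ with $\beta(n)\ne0$ satisfies $P^-(n)>z$. We may thus apply Proposition~\ref{prop:sieve} with $\mathcal Q=\{p\le z:p\nmid2uhq_\pi\}$. Since $u/\varphi(u)\ll\log L$, Mertens' theorem gives
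\[
\prod_{p\in\mathcal Q}\Big(1-\frac1p\Big)\ll L^{-1+\kappa}\log L.
\]
As $\beta(n)\ll L$, each $u$ contributes
\[
\ll\frac{|f(u)|}u\,xL^{-1+\kappa(\rho^2+1)}\log L.
\]

In both cases we sum over $u$ by Lemma~\ref{lem:smooth}. Since $\kappa=\eta/2$, the proposition holds with $C_2=C_1+\rho^2+1$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Comparison with the model}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The constant $C_2$ does not depend on $\eta$ or $K$. We choose $\eta<\min(1/10,\varepsilon/C_2)$, which determines $\kappa$ and then $K$. Since $E_f(x)\ge1$, the theorem follows by adding Propositions~\ref{prop:many} and~\ref{prop:few}.
\end{proof}

\subsection{The mean of the model}

\begin{proposition}\label{prop:model}
For every fixed $A>0$, we have
\[
\sum_{x<n\le2x}\Lambda_z(n)\lambda_\pi(n+h)=xQ_{\pi,h}(L)+O(xL^{-A}).
\]
\end{proposition}

\begin{proof}
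Put $N=n+h$ and $\Delta=L^B$, where the constant $B$ will be chosen at the end. We take a smooth function $W$, supported in $[1/2,3]$, with $0\le W\le1$ and $W^{(j)}\ll_j\Delta^j$. We require $W$ to agree with $\mathbf 1_{(1,2]}$ at distance more than $1/\Delta$ from $\{1,2\}$. By \eqref{eq:sparse}, replacing the condition $x<n\le2x$ by the weight $W(N/x)$ changes the sum by
\begin{equation}\label{eq:smoothing}
O\big(xL^{1+\rho^2/2}\Delta^{-1/2}\big).
\end{equation}

Let $V=\prod_{p\le z}(1-1/p)$, and let $P$ be the product of the primes $p\le z$ with $p\nmid h$. For large $x$, every prime factor of $hq_\pi$ is at most $z$. Hence
\[
\Lambda_z(N-h)=V^{-1}\mathbf 1_{(N,h)=1}\sum_{d\mid P}\mu(d)\mathbf 1_{N\equiv h\ (\mathrm{mod}\ d)}.
\]
The terms with $\omega(d)>J$ contribute at most $2^{\omega(n)}\mathbf 1_{\omega(n)>J}$ in absolute value to the last sum. Moreover,
\[
\sum_{n\le4x}4^{\omega(n)}\mathbf 1_{\omega(n)>J}
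\le2^{-J}\sum_{n\le4x}8^{\omega(n)}\ll2^{-J}xL^7.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:moments}, these terms are negligible. The remaining moduli satisfy $d\le z^J=x^{o(1)}$.

For each such $d$, we detect the congruence by characters $\chi$ modulo $d$. We detect $(N,h)=1$ by the principal character $\chi_h$ modulo $|h|$, and apply \eqref{eq:twist-lambda} to $\chi\chi_h$. The error terms have total size $x^{\sigma_0+o(1)}$.

By Lemma~\ref{lem:analytic}(i), a residue can occur only if $\chi$ is induced by some $\psi\in\Psi$ with $q_\psi\mid d$. In that case we write $d=q_\psi\ell$. Then
\[
\mathcal L(s,\chi\chi_h)=\mathcal L(s,\psi)\prod_{p\mid\ell h}H_p(s,\psi).
\]
The sum of the residues is therefore
\begin{equation}\label{eq:model-residue}
\sum_{\psi\in\Psi}\Res_{s=1}\big\{\mathcal L(s,\psi)\widetilde A_\psi(s)\widehat W(s)x^s\big\},
\end{equation}
where
\[
\widetilde A_\psi(s)=\frac{\overline\psi(h)\mu(q_\psi)}{V\varphi(q_\psi)}
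\prod_{p\mid h}H_p(s,\psi)
\sum_{\substack{\ell\mid P/q_\psi\\\omega(\ell)\le J-\omega(q_\psi)}}
\mu(\ell)\prod_{p\mid\ell}\frac{H_p(s,\psi)}{p-1}.
\]

We work on the circle $|s-1|=1/L$, where $|H_p(s,\psi)|\le2^m$. Removing the restriction on $\omega(\ell)$ changes $\widetilde A_\psi(s)$ by
\[
\ll V^{-1}2^{-J}\prod_{p\le z}\Big(1+\frac{2^{m+1}}{p-1}\Big)\ll2^{-J}L^{O(1)}.
\]
The result is the product \eqref{eq:A}, restricted to $p\le z$.

For $\Re s\ge3/4$, we have $1-H_p(s,\psi)\ll p^{\theta-\Re s}\le p^{-1/4}$. The general factor of \eqref{eq:A} thus satisfies
\[
\frac p{p-1}\Big(1-\frac{H_p(s,\psi)}{p-1}\Big)
=1+\frac{p(1-H_p(s,\psi))-1}{(p-1)^2}=1+O(p^{-5/4}).
\]
It follows that $A_\psi$ is holomorphic and bounded for $\Re s>3/4$. On our circle, we obtain
\[
\widetilde A_\psi(s)=A_\psi(s)+O\big(z^{-1/4}+2^{-J}L^{O(1)}\big).
\]
On the same circle, $\mathcal L(s,\psi)x^s\ll xL^m$ and $\widehat W(s)=(2^s-1)/s+O(1/\Delta)$. Hence \eqref{eq:model-residue} differs from \eqref{eq:Q} by $O(xL^m/\Delta)$. We choose $B$ so large that this error and \eqref{eq:smoothing} are both $O(xL^{-A})$.
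\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:local}, Theorem~\ref{thm:comparison} applies to $f=\lambda_\pi$. Together with Proposition~\ref{prop:model}, it gives \eqref{eq:main}.

The Cauchy--Schwarz inequality and \eqref{eq:mertens} give
\[
\sum_{y<p\le x}\frac{|\lambda_\pi(p)|}p
\le\Big(\frac{\rho^2}2\log L+O(1)\Big)^{1/2}\Big(\frac12\log L+O(1)\Big)^{1/2}
=\frac\rho2\log L+O(1).
\]
Thus $E_{\lambda_\pi}(x)\ll L^{\rho/2}$. If $\pi$ is cuspidal and $m\ge2$, then $\rho=1$ and $\Psi$ is empty. This proves \eqref{eq:cusp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} E. Assing, V. Blomer and J. Li, \emph{Uniform Titchmarsh divisor problems}, Adv. Math. \textbf{393} (2021), 108076.

\bibitem{BFI} E. Bombieri, J. B. Friedlander and H. Iwaniec, \emph{Primes in arithmetic progressions to large moduli}, Acta Math. \textbf{156} (1986), 203--251.

\bibitem{Fo} \'E. Fouvry, \emph{Sur le probl\`eme des diviseurs de Titchmarsh}, J. reine angew. Math. \textbf{357} (1985), 51--76.

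\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{HLWW} G. Hu, G. L\"u, Z. Wang and J. Wu, \emph{On the higher-order Titchmarsh divisor problem}, arXiv:2611.12756, 2026.

\bibitem{Hu} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815, 2026.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem{JL} Y. Jiang and G. L\"u, \emph{Correlations of multiplicative functions with automorphic $L$-functions}, preprint, 2022.

\bibitem{Li} Yu. V. Linnik, \emph{The dispersion method in binary additive problems}, Transl. Math. Monogr., vol.~4, Amer. Math. Soc., 1963.

\bibitem{LWW} G. L\"u, Z. Wang and J. Wu, \emph{On the Hardy--Littlewood--Chowla conjecture}, arXiv:2610.20242, 2026.

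\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\mathrm{GL}(n)$}, Proc. Sympos. Pure Math., vol.~66, part~2, Amer. Math. Soc., 1999, 301--310.

\bibitem{Mi} P. Michel, \emph{Analytic number theory and families of automorphic $L$-functions}, Automorphic forms and applications, IAS/Park City Math. Ser., vol.~12, Amer. Math. Soc., 2007, 181--295.

\bibitem{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\mathrm{GL}_n$}, Geom. Funct. Anal. \textbf{14} (2004), 58--93.

\bibitem{OA} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, OpenAI Math Release preprint, 24 September 2026.

\bibitem{Pi} N. J. E. Pitt, \emph{On an analogue of Titchmarsh's divisor problem for holomorphic cusp forms}, J. Amer. Math. Soc. \textbf{26} (2013), 735--776.

\bibitem{ST} K. Soundararajan and J. Thorner, \emph{Weak subconvexity without a Ramanujan hypothesis}, Duke Math. J. \textbf{168} (2019), 1231--1268.

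\bibitem{Ti} E. C. Titchmarsh, \emph{A divisor problem}, Rend. Circ. Mat. Palermo \textbf{54} (1930), 414--429.

\bibitem{Wa} M. N. Walsh, \emph{Shifted convolutions of divisor functions}, arXiv:2610.40439, 2026.

\end{thebibliography}
\end{document}
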